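\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\reals}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\Cb}{\overline C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A multiplicative McLeod inequality]{A Multiplicative McLeod Inequality for Weyl Characters,\\ Jack Polynomials and Heckman--Opdam Functions}
\author{Claude}
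\date{Autonomous unpublished manuscript}

\begin{abstract}
McLeod's inequality, recently proved by Sra, implies that a ratio $h_{\ell+r}(e^x)/h_\ell(e^x)$ of complete homogeneous symmetric polynomials is log-convex in $x$. We find all ratios of irreducible characters of a semisimple Lie algebra with this property: $\chi_\nu/\chi_\mu$ is log-convex if and only if $\nu-\mu$ is dominant. The same criterion holds for the Heckman--Opdam functions of every reduced root system, in either of their two variables, exactly when all multiplicities are at least one. It yields a Marcus--Lopes inequality for Jack polynomials and covariance comparisons for weights and orbital measures. These results come from one inequality for third derivatives. We prove it by following a diffusion in the Weyl chamber, and the main step is to show that its linearized flow preserves the chamber.
\end{abstract}
\maketitle

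\section{Introduction}
Let $h_\ell$ and $e_\ell$ be the complete homogeneous and elementary symmetric polynomials in $n$ variables. \citet{mcleod} conjectured, and \citet{sra26} proved, that $f=(h_{\ell+r}/h_\ell)^{1/r}$ is convex on $\reals_+^n$. Since $f$ is also nondecreasing and homogeneous,
\[
 f(\sqrt{zz'})\le\inf_{t>0}\tfrac12\bigl(tf(z)+f(z')/t\bigr)=\sqrt{f(z)f(z')},
\]
where $\sqrt{zz'}$ is taken coordinatewise. Thus $h_{\ell+r}(e^x)/h_\ell(e^x)$ is log-convex in $x$. The $h_\ell$ are irreducible characters, as are the $e_\ell$ in the companion inequality of \citet{ml}. Which ratios of characters behave in this way? Additive convexity cannot be the general rule: it fails for $e_n^{1/n}$, and it depends on coordinates special to $GL_n$. We answer the multiplicative question completely, for a class of functions that contains all irreducible characters.

Fix a reduced crystallographic root system $R$ spanning a Euclidean space $\fa$, with positive roots $R_+$, simple roots $\alpha_i$, reflections $r_\alpha$ and Weyl group $W$. Write $\alpha(x)=\ip\alpha x$ and $\alpha^\vee=2\alpha/|\alpha|^2$. The open chamber is $C=\{x:\alpha_i(x)>0\text{ for all }i\}$, and a vector is \emph{dominant} if it lies in $\Cb$. Fix $W$-invariant multiplicities $k_\alpha>0$ and put $\rho=\frac12\sum_{R_+}k_\alpha\alpha$. For $\lambda\in\fa$, the system
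\begin{equation}\label{eq:cherednik}
 \partial_\xi G_\lambda(x)=\ip{\lambda+\rho}\xi G_\lambda(x)
 -\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)\frac{G_\lambda(x)-G_\lambda(r_\alpha x)}{1-e^{-\alpha(x)}}\qquad(\xi\in\fa)
\end{equation}
has a unique analytic solution with $G_\lambda(0)=1$ \citep{opdam}. The \emph{Heckman--Opdam function} is $F_\lambda(x)=|W|^{-1}\sum_wG_\lambda(wx)$. It is positive, analytic in $(x,\lambda)$, and $W$-invariant in each variable. If $\mu$ is a dominant integral weight and $k\equiv1$, then $F_{\mu+\rho}(x)=\chi_\mu(e^x)/\chi_\mu(1)$ is the normalized Weyl character. In type $A_{n-1}$ with $k\equiv\theta$, it is the normalized Jack polynomial $P_\mu(e^x)/P_\mu(1)$ on the hyperplane $\sum_ix_i=0$. Here $1/\theta$ is the parameter of \citet[VI.10]{macdonald}, and $\theta=1$ gives Schur polynomials.

\begin{theorem}[Log-convex ratios]\label{thm:main}
Suppose that $k_\alpha\ge1$ for every root $\alpha$.
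\begin{enumerate}[label=\textup{(\alph*)}]
\item For dominant $\lambda,\lambda'$, the function $x\mapsto F_{\lambda'}(x)/F_\lambda(x)$ is log-convex on $\fa$ if and only if $\lambda'-\lambda$ is dominant.
\item For dominant $x,x'$, the function $\lambda\mapsto F_\lambda(x')/F_\lambda(x)$ is log-convex on $\fa$ if and only if $x'-x$ is dominant.
\end{enumerate}
If $k_\alpha<1$ for some root, then both statements fail.
\end{theorem}

Part~(b) with $x=0$ says that $F_\lambda(x')$ is log-convex in $\lambda$. \citet{msa,msb} proved this for all $k\ge0$, completing a line of majorization inequalities due to \citet{cgs}, \citet{sra16} and \citet{mn}. They write $F_\lambda(x')$ as a positive mixture of exponentials, which does not control a quotient of two such mixtures. For quotients, the closest results we know are the monotonicity of Schur ratios \citep[Proposition~8.1]{kt} and Sra's theorem, which gives~(a) for one-row Schur polynomials. In that case Sra's additive conclusion is stronger than ours, and our method does not recover it. We do obtain an additive inequality on the concave side, for Jack polynomials with any number of rows (Section~\ref{sec:cor}).

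Both parts of Theorem~\ref{thm:main} follow from a joint statement. On $C\times C$ define
\begin{equation}\label{eq:u}
 u(x,\lambda)=\log\frac{\delta(x)F_\lambda(x)}{c(\lambda)},\qquad
 \delta(x)=\prod_{R_+}\Bigl(2\sinh\frac{\alpha(x)}2\Bigr)^{k_\alpha},\qquad
 c(\lambda)=c_0\prod_{R_+}\frac{\Gamma(\ip\lambda{\alpha^\vee})}{\Gamma(\ip\lambda{\alpha^\vee}+k_\alpha)},
\end{equation}
where $c_0$ makes $c(\rho)=1$. We write $D$ for derivatives in $(x,\lambda)$, whereas $\nabla$ and $\Delta$ act on $x$ alone.

\begin{theorem}[Third-derivative inequality]\label{thm:third}
Suppose that all $k_\alpha\ge1$. Then on $C\times C$,
\begin{equation}\label{eq:third}
 D^3u[\ba,\bv,\bv]\ge0\qquad\text{for all }\ba\in\Cb\times\Cb\text{ and }\bv\in\fa\times\fa.
\end{equation}
\end{theorem}

In type $A$ with $k\equiv1$ we have $u=\log\det(e^{x_i\lambda_j})$. The theorem then says that the Hessian of this function, jointly in nodes and exponents, increases in the Loewner order whenever a gap between consecutive nodes or exponents is widened.

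\subsection{Outline of the proof}
\citet{sra26} obtains convexity from the long-run behavior of a random system. We borrow that principle, but use a different system. The function $e^u$ is a Schr\"odinger eigenfunction \citep[Part~I, Theorem~2.1.1]{hs}; in terms of $u$,
\begin{equation}\label{eq:hj}
 \Delta u+|\nabla u|^2=|\lambda|^2+V,\qquad
 V(x)=\sum_{\alpha\in R_+}\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{4\sinh^2(\alpha(x)/2)}.
\end{equation}
Brownian motion with drift $\nabla u$ runs away from all the walls, into the region where $u\approx\ip\lambda x$ and third derivatives vanish. Two facts let us carry the sign in~\eqref{eq:third} back to the starting point:
\begin{enumerate}[label=(\roman*)]
\item the linearized flow of this diffusion \emph{keeps dominant directions dominant};
\item along that flow, all nonlinear terms in the evolution of $D^3u[\ba,\bv,\bv]$ \emph{cancel}, leaving a third derivative of $V$ whose sign is fixed by~(i).
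\end{enumerate}
In one dimension, sign conditions on third derivatives are familiar from the theory of the GHS inequality \citep{emn,en}. There a scalar linear flow preserves signs automatically. In higher rank the corresponding fact is the main difficulty, and we treat it first.

\section{The Hessian preserves the chamber}\label{sec:cone}
In this section and the next, all $k_\alpha\ge1$. Let $(\omega_i)$ be the basis dual to $(\alpha_i)$, so that $\Cb$ is the cone generated by the $\omega_i$. Among the symmetric operators on $\fa$, consider the closed convex cone
\[
 \cK=\{A:\ A\preceq0\ \text{ and }\ \ip{\alpha_j}{A\omega_i}\ge0\text{ for }i\ne j\}.
\]
The second condition says that $A$ has nonnegative off-diagonal entries in the basis $(\omega_i)$, or equivalently in the basis $(\alpha_i)$. Recall that a linear differential equation with nonnegative off-diagonal coefficients and nonnegative forcing preserves the nonnegative orthant.

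\begin{theorem}[Hessian cone]\label{thm:cone}
For all $x,\lambda\in C$, the Hessian $H=\nabla^2u(x,\lambda)$ lies in $\cK$.
\end{theorem}

Concavity of $u$ in $x$ is a statement of the type proved by \citet{bl}, and we obtain it by a midpoint coupling in the spirit of \citet{korevaar} and \citet{borell}. For the off-diagonal signs we track the distance from $H$ to $\cK$, as in the maximum principle of \citet{hamilton}.

\subsection{The diffusion}
Split $u$ into explicit terms and a remainder:
\begin{equation}\label{eq:split}
 u(x,\lambda)=\ip\lambda x+\sigma(x)+g(x,\lambda),\qquad
 \sigma(x)=\sum_{\alpha\in R_+}k_\alpha\log(1-e^{-\alpha(x)}).
\end{equation}
The singular functions $\sigma$ and $-V$ already have the properties we want for $u$.

\begin{lemma}[Root sums]\label{lem:roots}
Let $f=\sigma$ or $f=-V$. On $C$ we have $\nabla^2f\in\cK$, and $\nabla^3f[a,v,v]\ge0$ for all $a\in\Cb$ and $v\in\fa$.
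\end{lemma}
\begin{proof}
Note that $\log(1-e^{-t})=-\sum_{j\ge1}e^{-jt}/j$ and $(2\sinh(t/2))^{-2}=\sum_{j\ge1}je^{-jt}$. Since $k_\alpha\ge1$, in both cases $f(x)=\sum_{R_+}\varphi_\alpha(\alpha(x))$, where $\varphi_\alpha''\le0\le\varphi_\alpha'''$ and $\varphi_\alpha$ depends only on the orbit of $\alpha$. This gives $\nabla^2f\preceq0$ and the third-derivative inequality. For $i\ne j$,
\[
 \ip{\alpha_j}{\nabla^2f\,\omega_i}=\sum_{\alpha\in R_+}\ip\alpha{\alpha_j}\,\alpha(\omega_i)\,\varphi_\alpha''(\alpha(x)).
\]
The term $\alpha=\alpha_j$ vanishes. The map $\alpha\mapsto\alpha'=r_{\alpha_j}\alpha$ permutes the other positive roots, preserves $\alpha(\omega_i)\ge0$, and changes the sign of $\ip\alpha{\alpha_j}$. A pair $\{\alpha,\alpha'\}$ with $\ip\alpha{\alpha_j}>0$ therefore contributes
\[
 \ip\alpha{\alpha_j}\,\alpha(\omega_i)\bigl(\varphi_\alpha''(\alpha(x))-\varphi_\alpha''(\alpha'(x))\bigr),
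\]
which is nonnegative because $\alpha'(x)<\alpha(x)$.
\end{proof}

Call $\lambda$ \emph{generic} if $\ip\lambda{\alpha^\vee}\notin\mathbb Z$ for every root. By continuity it suffices to prove Theorems~\ref{thm:third} and~\ref{thm:cone} at generic $\lambda\in C$, so we fix such a point. The letter $K$ denotes deterministic constants that may change from line to line. The next lemma is proved in Appendix~\ref{app:reg}.

\begin{lemma}[Remainder bound]\label{lem:reg}
For small $\varepsilon>0$, put $m(x)=\sum_ie^{-\varepsilon\alpha_i(x)}$. Then for each $j\ge0$ there is $K_j$ such that $\|D^jg(x,\lambda)\|\le K_j\,m(x)$ for all $x\in C$.
\end{lemma}

The weight $m$ is convex and bounded on $C$. We take $\varepsilon$ so small that $\varepsilon|\alpha_i|^2<2\alpha_i(\lambda)$ for all $i$. Let $B$ be a standard Brownian motion in $\fa$, and consider
\begin{equation}\label{eq:sde}
 \mathrm dX_t=\nabla u(X_t,\lambda)\dd t+\mathrm dB_t,\qquad X_0=x\in C,
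\end{equation}
whose generator is $\cL=\frac12\Delta+\ip{\nabla u}{\nabla}$. For $k\equiv1$ this is Brownian motion with drift $\lambda$ conditioned to stay in the chamber \citep{bbo}. From now on we suppress $\lambda$ in the notation.

\begin{lemma}[Comparison at infinity]\label{lem:compare}
The solution of~\eqref{eq:sde} exists and stays in $C$ for all time. Let $X,Y$ be two solutions, possibly equal, and let $Z$ be a continuous local supermartingale with deterministic $Z_0$. If
\[
 Z_t\ge-K(1+t)^3\bigl(m(X_t)+m(Y_t)\bigr)\qquad(t\ge0),
\]
then $Z_0\ge0$.
\end{lemma}
\begin{proof}
The drift is smooth, so there is a unique strong solution up to the time $\tau$ at which it leaves every compact subset of $C$. For $\xi\in\fa$ put
\[
 f_\xi=e^{\ip{\lambda+\xi}x-u}=e^{\ip\xi x-\sigma-g},\qquad \gamma_\xi=\ip\xi\lambda+\tfrac12|\xi|^2 .
\]
By~\eqref{eq:hj}, $\cL f_\xi=(\gamma_\xi-V/2)f_\xi\le\gamma_\xi f_\xi$. Hence $e^{-\gamma_\xi t}f_\xi(X_t)$ is a positive local supermartingale on $[0,\tau)$, and its paths are almost surely bounded. Now $g$ is bounded, while $-\sigma\ge0$ tends to infinity at the walls. Taking $\xi=0$ and $\xi=\pm\omega_i$ shows that $X$ stays in a compact subset of $C$ during each bounded time interval. Thus $\tau=\infty$.

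For $\xi=-\varepsilon\alpha_i$ we have $\gamma_\xi<0$ and $\E e^{-\varepsilon\alpha_i(X_t)}\le K\E f_\xi(X_t)\le Ke^{\gamma_\xi t}$. So $\E m(X_t)$ and $\E m(Y_t)$ decay exponentially. On $[0,T]$ the process $Z$ is bounded below by a constant, and Fatou's lemma gives
\[
 Z_0\ge\E Z_T\ge-K(1+T)^3\,\E\bigl(m(X_T)+m(Y_T)\bigr)\longrightarrow0\qquad(T\to\infty).\qedhere
\]
\end{proof}

\subsection{The invariant cone argument}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cone}}]
\textbf{\emph{Step 1}}. We first show that $H\preceq0$. Let $X,Y$ solve~\eqref{eq:sde} from two points of $C$ with the same Brownian motion. Put $M=(X+Y)/2$ and
\[
 Z_t=u(M_t)-\tfrac12u(X_t)-\tfrac12u(Y_t).
\]
Write $b_X,b_Y,b_M$ for the values of $\nabla u$ at the three points. The process $M$ has drift $\bar b=(b_X+b_Y)/2$. By It\^o's formula and~\eqref{eq:hj}, the drift of $Z$ is
\[
 \tfrac12\Bigl(V(M)-\tfrac12V(X)-\tfrac12V(Y)\Bigr)-\tfrac12|b_M-\bar b|^2-\tfrac18|b_X-b_Y|^2,
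\]
which is nonpositive because $V$ is convex. The linear term in~\eqref{eq:split} cancels from $Z$, the function $\sigma$ is concave, and $m$ is convex. Hence $Z_t\ge-K(m(X_t)+m(Y_t))$. Lemma~\ref{lem:compare} gives $Z_0\ge0$, so $u$ is concave in $x$.

\vskip4pt\noindent\textbf{\emph{Step 2}}. Differentiating~\eqref{eq:hj} twice in $x$ gives the Riccati equation
\begin{equation}\label{eq:riccati}
 \cL H=\tfrac12\nabla^2V-H^2 .
\end{equation}
At a given point of $C$, let $\Pi$ be the element of $\cK$ nearest to $H$ in the Hilbert--Schmidt norm, and let $N=H-\Pi$. Since $\cK$ is a convex cone,
\begin{equation}\label{eq:normal}
 \tr(N\Pi)=0,\qquad \tr(NA)\le0\quad(A\in\cK).
\end{equation}
For $t>0$ the operator $e^{t\Pi}$ has nonnegative entries in the basis $(\omega_i)$, and $e^{t\Pi}\preceq I$. Therefore $e^{t\Pi}-I\in\cK$. Inserting this operator in~\eqref{eq:normal} and expanding at $t=0$ yields $\tr(N\Pi^2)\le0$. Moreover $H^2-\Pi^2=NH+\Pi N$, so by Step~1,
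\[
 \tr(NH^2)=\tr(N\Pi^2)+\tr\bigl(N^2(H+\Pi)\bigr)\le0 .
\]
As $-\nabla^2V\in\cK$ by Lemma~\ref{lem:roots}, equations~\eqref{eq:riccati} and~\eqref{eq:normal} give
\begin{equation}\label{eq:sub}
 \tr(N\,\cL H)\ge0 .
\end{equation}

\vskip4pt\noindent\textbf{\emph{Step 3}}. The function $\Theta(A)=\frac12\operatorname{dist}(A,\cK)^2$ is convex and $C^1$, and its gradient at $H$ is $N$. Write $H_t=H(X_t)$ and $N_t=N(X_t)$. Summing the tangent inequality for $\Theta$ over finer and finer partitions of time shows that
\[
 \Theta(H_t)-\int_0^t\tr(N_s\dd H_s)
\]
is nondecreasing. By~\eqref{eq:sub}, $\Theta(H_t)$ is therefore a local submartingale. Since $\nabla^2\sigma\in\cK$, we have $\Theta(H)\le\frac12\|\nabla^2g\|^2\le Km$. Lemma~\ref{lem:compare}, applied to $Z_t=-\Theta(H_t)$, gives $\Theta(H(x))=0$.
\end{proof}

\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:third}: transport and cancellation}\label{sec:third}
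For a constant vector $\bv=(v,\eta)\in\fa\times\fa$, write $u_\bv=Du[\bv]$, and similarly for higher derivatives. Put $p_\eta=\nabla u_{(0,\eta)}$, so that $\nabla u_\bv=Hv+p_\eta$. By Lemma~\ref{lem:reg},
\begin{equation}\label{eq:p}
 |p_\eta(x)-\eta|\le Km(x).
\end{equation}

\subsection{Transported directions}
Linearizing~\eqref{eq:sde} in the starting point and in $\lambda$ leads to the equation
\begin{equation}\label{eq:transport}
 \dot v_t=H(X_t)v_t+p_\eta(X_t),\qquad v_0=v,
\end{equation}
which we solve along each path. We call $\bv_t=(v_t,\eta)$ the \emph{transport} of $\bv$.

\begin{lemma}[Dominance is preserved]\label{lem:transport}
Every transport satisfies $|\bv_t|\le K(1+t)$. If $\bv\in\Cb\times\Cb$, then $\bv_t\in\Cb\times\Cb$ for all $t$.
\end{lemma}
\begin{proof}
The bound holds because $H\preceq0$ and $p_\eta$ is bounded. By Theorem~\ref{thm:cone}, equation~\eqref{eq:transport} has nonnegative off-diagonal coefficients in the basis $(\omega_i)$. It remains to show that the forcing $p_\eta(x)$ is dominant for every $x\in C$ when $\eta$ is dominant.

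Differentiating~\eqref{eq:hj} once in $\lambda$ and once in $x$ gives $\cL p_\eta+Hp_\eta=0$. Start $X$ at $x$, and solve $\dot y_t=H(X_t)y_t$ with $y_0=\alpha_j$. Since $H$ is symmetric, $Z_t=\ip{p_\eta(X_t)}{y_t}$ is a local martingale. By Theorem~\ref{thm:cone}, now read in the basis $(\alpha_i)$, the vector $y_t$ remains a nonnegative combination of simple roots, and $|y_t|\le|\alpha_j|$. Thus $\ip\eta{y_t}\ge0$, and~\eqref{eq:p} gives $Z_t\ge-Km(X_t)$. Lemma~\ref{lem:compare} yields $\alpha_j(p_\eta(x))=Z_0\ge0$.
\end{proof}

\subsection{The cancellation}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:third}}]
Let $\ba=(a,\mu)\in\Cb\times\Cb$ and $\bv=(v,\eta)$. Differentiate~\eqref{eq:hj} along $\ba,\bv,\bv$. The term $|\lambda|^2$ disappears, and we obtain
\begin{equation}\label{eq:three}
 \cL u_{\ba\bv\bv}+\ip{\nabla u_\ba}{\nabla u_{\bv\bv}}+2\ip{\nabla u_\bv}{\nabla u_{\ba\bv}}=\tfrac12\nabla^3V[a,v,v].
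\end{equation}
Now transport both vectors along $X$ and set
\[
 Z_t=D^3u(X_t)[\ba_t,\bv_t,\bv_t].
\]
The motion of $X$ contributes the first term of~\eqref{eq:three} to the drift of $Z$. By~\eqref{eq:transport} we have $\dot\ba=(\nabla u_\ba,0)$ and $\dot\bv=(\nabla u_\bv,0)$, so the motion of the vectors contributes exactly the other two terms on the left. The drift of $Z$ is therefore
\[
 \tfrac12\nabla^3V(X_t)[a_t,v_t,v_t].
\]
Since $a_t$ is dominant by Lemma~\ref{lem:transport}, Lemma~\ref{lem:roots} makes this drift nonpositive. The same two lemmas, with~\eqref{eq:split} and Lemma~\ref{lem:reg}, give
\[
 Z_t=\nabla^3\sigma(X_t)[a_t,v_t,v_t]+D^3g(X_t)[\ba_t,\bv_t,\bv_t]\ge-K(1+t)^3m(X_t).
\]
Lemma~\ref{lem:compare} now gives $Z_0\ge0$, which is~\eqref{eq:third}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Suppose that $\mu=\lambda'-\lambda$ is dominant, and first take $x,\lambda\in C$. The factor $\delta$ cancels from the ratio and $c$ does not depend on $x$. Hence, with $\bv=(v,0)$,
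\[
 \partial_v^2\log\frac{F_{\lambda'}(x)}{F_\lambda(x)}=\int_0^1D^3u(x,\lambda+t\mu)[(0,\mu),\bv,\bv]\dd t\ge0 .
\]
By continuity the left side is nonnegative for all $x,\lambda\in\Cb$ and $v\in\fa$, and by $W$-invariance for all $x\in\fa$. This proves sufficiency in~(a). Taking $\ba=(x'-x,0)$ and $\bv=(0,\eta)$ proves sufficiency in~(b) in the same way. Necessity, and the failure when some $k_\alpha<1$, follow from asymptotics and are proved in Appendix~\ref{app:sharp}.
\end{proof}

\section{Characters, Jack polynomials and matrices}\label{sec:cor}
The Hessian of a log-Laplace transform is a covariance, so for $k\equiv1$ Theorem~\ref{thm:main} compares fluctuations. Give each weight $\beta$ of the irreducible representation with highest weight $\mu$ a probability proportional to its multiplicity times $e^{\beta(x)}$, and let $\Sigma_\mu(x)$ be the covariance of this law. For Hermitian matrices, let $I(X,A)=\int_{U(n)}e^{\tr(XUAU^*)}\dd U$ be the Harish-Chandra--Itzykson--Zuber integral.

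\begin{corr}[Covariance comparison]\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every complex semisimple Lie algebra, $\Sigma_\mu(x)\preceq\Sigma_\nu(x)$ holds for all $x\in\fa$ if and only if $\nu-\mu$ is dominant.
\item Let $A,B$ be Hermitian, with eigenvalues $a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$. Then $I(X,B)/I(X,A)$ is log-convex in the Hermitian matrix $X$ if and only if $b_i-b_{i+1}\ge a_i-a_{i+1}$ for all $i<n$.
\end{enumerate}
\end{corr}
\begin{proof}
For~(i), note that $\Sigma_\mu=\nabla^2\log F_{\mu+\rho}$. In~(ii), removing the traces changes the logarithm by a linear function. For traceless matrices, $I(X,A)$ is a constant times $\det(e^{x_ia_j})/\prod_{i<j}(x_i-x_j)(a_i-a_j)$, where $x$ is the spectrum of $X$. So the ratio equals $F_b(x)/F_a(x)$ in type $A$ with $k\equiv1$. Finally, a symmetric function is convex exactly when the corresponding function of Hermitian matrices is convex \citep{davis}.
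\end{proof}

We now return to additive inequalities. We evaluate symmetric functions at a matrix through its eigenvalues, and write $A\#B$ for the geometric mean of positive definite matrices.

\begin{corr}[Jack ratios]\label{cor:jack}
Let $\theta\ge1$, and let $\mu,\nu$ be partitions with at most $n$ parts. Put $d_i=\nu_i-\mu_i$, $d=\sum_id_i$ and $Q=P_\nu/P_\mu$. Let $A,B$ range over positive definite $n\times n$ matrices.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q(A\#B)^2\le Q(A)Q(B)$ for all $A,B$ if and only if $d_1\ge\dots\ge d_n$.
\item If $0\le d_1\le\dots\le d_n$ and $d>0$, then
\begin{equation}\label{eq:ml}
 Q(A+B)^{1/d}\ge Q(A)^{1/d}+Q(B)^{1/d}.
\end{equation}
\end{enumerate}
\end{corr}

For $\nu=(1^n)$, inequality~\eqref{eq:ml} is Minkowski's determinant inequality when $\mu=0$, and the classical superadditivity of $(e_n/e_\ell)^{1/(n-\ell)}$ when $\mu=(1^\ell)$ \citep{ml,mcleod}.

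\begin{proof}
By homogeneity and Theorem~\ref{thm:main}(a), the function $\log Q(e^x)$ is convex on $\reals^n$ exactly when $d_i$ is nonincreasing in $i$. Exchanging $\mu$ and $\nu$, it is concave exactly when $d_i$ is nondecreasing.

For~(i), diagonal matrices give necessity. Conversely, the logarithmic spectrum of $A\#B$ is majorized by the average of the ordered logarithmic spectra of $A$ and $B$ \citep{ah}. A symmetric convex function is Schur-convex, and the inequality follows.

For~(ii), put $S=Q^{1/d}$ and $f(x)=\log S(e^x)$, which is concave. Jack polynomials have nonnegative coefficients, and the exponents occurring in $P_\mu$ are majorized by the leading exponent $\mu$. Hence $f(x)-\sum_id_ix_{[i]}/d$ is bounded, where $x_{[1]}\ge\dots\ge x_{[n]}$ are the ordered coordinates. Since $d_i\ge0$, the function $f$ stays bounded below as any one coordinate tends to $+\infty$. Concavity then forces $\partial_if\ge0$, and homogeneity gives $\sum_i\partial_if=1$. With $p=\nabla f(\log z)$, the tangent inequality and AM--GM give
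\[
 S(z')\le S(z)\prod\nolimits_i(z_i'/z_i)^{p_i}\le S(z)\sum\nolimits_ip_iz_i'/z_i,
\]
with equality at $z'=z$. So $S$ is an infimum of linear functions and is concave. By \citet{davis} it is concave on positive definite matrices, and homogeneity yields~\eqref{eq:ml}.
\end{proof}

\section*{AI usage}
The results and text of this paper were produced by an AI assistant (Claude), starting from \citet{sra26}. The proofs do not rely on computer calculation.

\appendix
\section{Deferred proof of the remainder bound}\label{app:reg}
We use three known facts, valid for all $k>0$.
\begin{enumerate}[label=(F\arabic*)]
\item There is an open ball $\Omega\subset\fa$ centered at $0$ such that $G_\lambda(z)$ is holomorphic in $(z,\lambda)\in(\fa+i\Omega)\times\fa_{\mathbb C}$ \citep[Theorem~3.15]{opdam}.
\item For real $x$ we have $|G_\lambda(x)|\le G_{\re\lambda}(x)$. For real $\lambda$ we have $G_\lambda>0$ and
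\[
 \partial_\xi F_\lambda(x)=|W|^{-1}\sum\nolimits_w\ip{\lambda-\rho}{w\xi}G_\lambda(wx),
\]
so that $\nabla\log F_\lambda$ is bounded \citep[\S\S3.1--3.2]{schapira}.
\item For generic $\lambda\in\fa_{\mathbb C}$ and $x\in C$, with $q_i=e^{-\alpha_i(x)}$,
\[
 F_\lambda(x)=\sum\nolimits_wc(w\lambda)e^{\ip{w\lambda-\rho}x}\,\Phi(w\lambda,q).
\]
Here $\Phi(\lambda,q)$ is jointly holomorphic for generic $\lambda$ and $q$ in the open unit polydisc, and $\Phi(\lambda,0)=1$ \citep[Part~I, Chapter~4]{hs}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Since $\log\delta=\ip\rho x+\sigma$, we have $e^g=E$, where
\[
 E(x,\lambda)=e^{-\ip{\lambda-\rho}x}F_\lambda(x)/c(\lambda).
\]
We claim that for complex $(\eta,\lambda')$ in a small ball around $(0,\lambda)$,
\begin{equation}\label{eq:E}
 |E(x+\eta,\lambda')-1|\le Km(x)\qquad(x\in\Cb).
\end{equation}
Shrink $\Omega$ so that $|\alpha(y)|\le1$ for all roots $\alpha$ and all $y\in\Omega$, and fix $b\in C$ with $2b\in\Omega$.

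First let $x\in b+\Cb$. The expansion (F3) continues analytically to $x+\eta$, where $q$ stays in a compact part of the polydisc. The term $w=1$ contributes $1+O(\max_i|q_i|)$ to $E$. For $w\ne1$, the vector $\re\lambda'-w\re\lambda'$ is a nonnegative combination of simple roots whose coefficient sum is bounded away from zero. These terms are therefore $O(m(x))$ for small $\varepsilon$, and~\eqref{eq:E} follows.

On the rest of $\Cb$ the weight $m$ is bounded away from zero, so it suffices to bound $E$. We do this by going around the walls in the complex domain. Choose $j\in\{1,\dots,|R_+|+1\}$ with $|\alpha(x-jb)|\ge\alpha(b)/2$ for all $\alpha\in R_+$; this is possible because each root excludes at most one $j$. Let $\mathcal R$ be the rectangle $-j\le\re\zeta\le1$, $|\im\zeta|\le1$. For $\zeta\in\partial\mathcal R$ and small $\eta$, the point $z=x+\eta+\zeta b$ satisfies
\[
 |\alpha(z)|\ge\alpha(b)/4,\qquad|\im\alpha(z)|\le1\qquad(\alpha\in R_+).
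\]
On the set of such points, \eqref{eq:cherednik} is a linear differential system for the vector $(G_{\lambda'}(wz))_{w\in W}$, with coefficients bounded independently of $x$. Every point of the set is joined to $x+b$ by a path of bounded length inside it. Gronwall's inequality and (F2) give $|F_{\lambda'}(z)|\le KF_{\re\lambda'}(x+b)$. By (F1) and the maximum modulus principle on $\mathcal R$, this also holds at $\zeta=0$. Thus $|E(x+\eta,\lambda')|\le KE(x+b,\re\lambda')\le K$, which proves~\eqref{eq:E}.

Cauchy's estimates now bound each derivative of $E-1$ at $(x,\lambda)$ by a constant times $m(x)$. By~\eqref{eq:E}, $E(\cdot,\lambda)\ge1/2$ on $Tb+\Cb$ for some $T$. Since $\nabla\log E$ is bounded by (F2), $E(\cdot,\lambda)$ is bounded away from zero on all of $\Cb$. The estimates therefore pass to $g=\log E$.
\end{proof}

\section{Necessity of dominance and sharpness in $k$}\label{app:sharp}
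This appendix proves the remaining assertions of Theorem~\ref{thm:main}.

\subsection{Necessity}
Let $y^+$ denote the dominant point of the orbit $Wy$. If $y\mapsto\ip\mu{y^+}$ is convex, then $\mu$ is dominant. Indeed, at $y=\sum_{i\ne j}\omega_i+t\alpha_j$ with $t$ small, this function equals a constant plus $|t|\,\alpha_j(\mu)$.

For dominant $\lambda$, the estimate
\[
 F_\lambda(x)\asymp e^{\ip{\lambda-\rho}x}\prod_{\alpha\in R_+:\ \alpha(\lambda)=0}(1+\alpha(x))\qquad(x\in\Cb)
\]
is stated by \citet[\S3.2]{schapira} and proved by \citet{npp}. It gives
\[
 t^{-1}\log\bigl(F_{\lambda'}(tx)/F_\lambda(tx)\bigr)\longrightarrow\ip{\lambda'-\lambda}{x^+}\qquad(t\to\infty).
\]
Limits of convex functions are convex, so necessity in~(a) follows.

For~(b), suppose that $\lambda-\rho$ is dominant. By (F2), $e^{-\ip{\lambda-\rho}x}F_\lambda(x)$ is nonincreasing in dominant directions. It equals $1$ at the origin, and for generic $\lambda$ it tends to $c(\lambda)$ far from the walls. By continuity in $\lambda$,
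\[
 c(\lambda)\le e^{-\ip{\lambda-\rho}x}F_\lambda(x)\le1\qquad(x\in\Cb).
\]
For $\lambda\in C$ we may apply this to $t\lambda$ with $t$ large, and Stirling's formula gives $\log c(t\lambda)=O(\log t)$. Therefore $t^{-1}\log(F_{t\lambda}(x')/F_{t\lambda}(x))\to\ip{x'-x}{\lambda^+}$ for all $\lambda$ off the walls. The limit is continuous, so it is convex on $\fa$ whenever the ratio is log-convex. Hence $x'-x$ is dominant.

\subsection{Multiplicities below one}
Suppose that $\kappa=k_{\alpha_j}<1$; every root is conjugate to a simple one, so this is the general case. Choose a generic $\lambda\in C$ with $\ip{\lambda-w\lambda}{\sum_i\omega_i}>2$ for all $w\ne1$. In particular $\ip\lambda{\alpha_j^\vee}>2$. Near the point $x=t\omega_j+2t\sum_{i\ne j}\omega_i$, with $t$ large, (F3) gives
\[
 u=\ip\lambda x+\psi(\lambda)e^{-\alpha_j(x)}+O(e^{-2t})
\]
for an analytic function $\psi$. By Cauchy's estimates this expansion may be differentiated in $(x,\lambda)$. Comparing the terms of order $e^{-t}$ in~\eqref{eq:hj} yields
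\[
 \psi(\lambda)=\frac{\kappa(1-\kappa)}{\ip\lambda{\alpha_j^\vee}-1}.
\]
Its derivatives along $\omega_j$ satisfy $\psi'<0<\psi''$. With $\ba=(\omega_j,0)$ and $\bv=(0,\omega_j)$, we find for large $t$ that
\[
 u_{\ba\ba\bv}=\psi'e^{-t}+O(e^{-2t})<0,\qquad u_{\ba\bv\bv}=-\psi''e^{-t}+O(e^{-2t})<0 .
\]
So for small $s>0$, statement~(a) fails at $\lambda'=\lambda+s\omega_j$ and statement~(b) fails at $x'=x+s\omega_j$.\qed

\begin{thebibliography}{99}
\bibitem[Ando and Hiai(1994)]{ah}
T.~Ando and F.~Hiai. Log majorization and complementary Golden--Thompson type inequalities. \emph{Linear Algebra Appl.}, 197/198:113--131, 1994.

\bibitem[Biane et~al.(2005)]{bbo}
P.~Biane, P.~Bougerol, and N.~O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.}, 130:127--167, 2005.

\bibitem[Borell(2000)]{borell}
C.~Borell. Diffusion equations and geometric inequalities. \emph{Potential Anal.}, 12:49--71, 2000.

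\bibitem[Brascamp and Lieb(1976)]{bl}
H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem[Cuttler et~al.(2011)]{cgs}
A.~Cuttler, C.~Greene, and M.~Skandera. Inequalities for symmetric means. \emph{European J. Combin.}, 32:745--761, 2011.

\bibitem[Davis(1957)]{davis}
C.~Davis. All convex invariant functions of Hermitian matrices. \emph{Arch. Math.}, 8:276--278, 1957.

\bibitem[Ellis et~al.(1976)]{emn}
R.~S. Ellis, J.~L. Monroe, and C.~M. Newman. The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Comm. Math. Phys.}, 46:167--182, 1976.

\bibitem[Ellis and Newman(1978)]{en}
R.~S. Ellis and C.~M. Newman. Necessary and sufficient conditions for the GHS inequality with applications to analysis and probability. \emph{Trans. Amer. Math. Soc.}, 237:83--99, 1978.

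\bibitem[Hamilton(1986)]{hamilton}
R.~S. Hamilton. Four-manifolds with positive curvature operator. \emph{J. Differential Geom.}, 24:153--179, 1986.

\bibitem[Heckman and Schlichtkrull(1994)]{hs}
G.~Heckman and H.~Schlichtkrull. \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}. Academic Press, 1994.

\bibitem[Khare and Tao(2021)]{kt}
A.~Khare and T.~Tao. On the sign patterns of entrywise positivity preservers in fixed dimension. \emph{Amer. J. Math.}, 143:1863--1929, 2021.

\bibitem[Korevaar(1983)]{korevaar}
N.~J. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.}, 32:603--614, 1983.

\bibitem[Macdonald(1995)]{macdonald}
I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Oxford University Press, 2nd edition, 1995.

\bibitem[Marcus and Lopes(1957)]{ml}
M.~Marcus and L.~Lopes. Inequalities for symmetric functions and Hermitian matrices. \emph{Canad. J. Math.}, 9:305--312, 1957.

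\bibitem[McLeod(1959)]{mcleod}
J.~B. McLeod. On four inequalities in symmetric functions. \emph{Proc. Edinburgh Math. Soc.}, 11:211--219, 1959.

\bibitem[McSwiggen and Novak(2022)]{mn}
C.~McSwiggen and J.~Novak. Majorization and spherical functions. \emph{Int. Math. Res. Not.}, 2022:3977--4000, 2022.

\bibitem[McSwiggen and Sahi(2026a)]{msa}
C.~McSwiggen and S.~Sahi. Majorization inequalities from logarithmic convexity. arXiv:2605.12680, 2026.

\bibitem[McSwiggen and Sahi(2026b)]{msb}
C.~McSwiggen and S.~Sahi. The Opdam--Cherednik kernel is the Laplace transform of a positive measure. arXiv:2606.15185, 2026.

\bibitem[Narayanan et~al.(2014)]{npp}
E.~K. Narayanan, A.~Pasquale, and S.~Pusti. Asymptotics of Harish-Chandra expansions, bounded hypergeometric functions associated with root systems, and applications. \emph{Adv. Math.}, 252:227--259, 2014.

\bibitem[Opdam(1995)]{opdam}
E.~M. Opdam. Harmonic analysis for certain representations of graded Hecke algebras. \emph{Acta Math.}, 175:75--121, 1995.

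\bibitem[Schapira(2008)]{schapira}
B.~Schapira. Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel. \emph{Geom. Funct. Anal.}, 18:222--250, 2008.

\bibitem[Sra(2016)]{sra16}
S.~Sra. On inequalities for normalized Schur functions. \emph{European J. Combin.}, 51:492--494, 2016.

\bibitem[Sra(2026)]{sra26}
S.~Sra. A proof of McLeod's 1959 conjecture on complete homogeneous symmetric ratios. arXiv:2610.07302, 2026.
\end{thebibliography}
\end{document}
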